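\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\Id}{\mathrm I}
\newcommand{\Ent}{\mathsf S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\kap}[1]{\kappa_{\mathrm{#1}}}
\newcommand{\RMQC}{R_{\mathrm{MQC}}}
\newcommand{\RtwoMQC}{R_{\mathrm{2MQC}}}

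\title{A Square-Root Proof of the Honeycomb Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write \(R_2(\delta)\) for the best asymptotic rate of binary codes with
relative distance \(\delta\in(0,1/2)\).  Gay, Jeronimo, and Liu proved the
first honeycomb bound \(R_2\le\kap{HC}\).  They also showed that, together
with OpenAI's constant-weight exponent \(\kap{CW}\), it improves strictly on
the 2MQC exponent of Alrabiah and Guruswami:
\[
 R_2(\delta)\le\min\{\kap{CW}(\delta),\kap{HC}(\delta)\}
 <\RtwoMQC(\delta)<M_2(\delta),
\]
where \(M_2\) is the second MRRW exponent.  We give a short proof of their
entire main theorem, including the two inequalities that they import from
earlier work.

The coding argument takes one page.  We index a positive semidefinite block
matrix by the code and take its square root.  Cauchy--Schwarz and the minimum
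distance put a constant share of the squared norm of this root on the
diagonal blocks.  H\"older's inequality shows that this is impossible for a
large code.  Blocks built from \(2\times2\) matrices give \(\kap{HC}\), and
blocks built from \(4\times4\) matrices give \(\kap{CW}\).  The proof uses no
representation theory, no quantum measurements, and no channel coding theorem.
\end{abstract}

\section{Introduction}

The rate function \(R_2(\delta)\) measures how large a binary code can be
when any two of its words differ in a \(\delta\) fraction of the coordinates.
From 1977 until 2026, the best upper bound was the second exponent \(M_2\) of
McEliece, Rodemich, Rumsey, and Welch \cite{MRRW77}.  OpenAI improved it by
moving projections \cite[Chapter~2]{OAI26}, and Alrabiah and Guruswami
improved it by classical--quantum channels \cite{AG26}.  Gay, Jeronimo, and
Liu then obtained the honeycomb exponent \(\kap{HC}\) and compared it with
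both improvements \cite[Theorem~1.2]{GJL26}.

The existing proofs of their bound pass through either the representations of
the hyperoctahedral group or the strong converse for classical--quantum
channels.  Yet the answer is a formula in the eigenvalues of two \(2\times2\)
matrices and their sum.  This suggests a question.
\begin{center}
\emph{Does the honeycomb bound follow from elementary matrix inequalities
applied directly to the code?}
\end{center}

\subsection{The square-root argument and the main results}

We show that it does, and that the constant-weight bound follows with it.

\paragraph{One matrix inequality.}
For positive semidefinite matrices \(K,L\) with \(\tr(K+L)=1\), put
\begin{equation}\label{eq:GammaPhi}
 \Gamma(K,L)=2\tr(K^{1/2}L^{1/2}),\qquad
 \Phi(K,L)=\Ent(K)+\Ent(L)-\Ent(K+L),
\end{equation}
where \(\Ent(Z)=-\tr(Z\log_2Z)\).  Both rate bounds are instances of
\begin{equation}\label{eq:criterion}
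 \Gamma(K,L)>1-2\delta\quad\Longrightarrow\quad R_2(\delta)\le\Phi(K,L).
\end{equation}
This implication is \cite[Theorem~8.3]{GJL26}, where it is deduced from the
main theorem of \cite{AG26}.  Our main contribution is a direct proof of it.

\paragraph{The square root.}
Given a code \(\cC\subseteq\{\pm1\}^n\), let \(T\) be the positive
semidefinite square root of the matrix with blocks
\begin{equation}\label{eq:Tblocks}
 (T^2)_{xy}=\frac1{|\cC|}\bigotimes_{i=1}^n(K+x_iy_iL),\qquad x,y\in\cC.
\end{equation}
We never compute \(T\).  Expanding the product writes \(T^2\) as a sum of
positive semidefinite terms, one for each character of the cube.  The two
estimates that we need on \(T\) can both be made term by term in this sum.

\subsection{The exponents and the formal statement}

Let \(A_2(n,d)\) be the maximum size of a subset of \(\{\pm1\}^n\) with
pairwise Hamming distances at least \(d\), and let
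\(R_2(\delta)=\limsup_n n^{-1}\log_2A_2(n,\lceil\delta n\rceil)\).  We fix
\(0<\delta<1/2\), set \(s=1-2\delta\), and drop \(\delta\) from the notation.
The binary entropy is \(H_2\), and
\(g(q)=H_2\bigl((1-\sqrt{1-q})/2\bigr)\) for \(0\le q\le1\).
The following exponents are those of \cite{GJL26}.

\paragraph{The MRRW and channel exponents.}
Put \(M_1=g(s^2)\) and
\begin{align*}
 M_2&=\min_{0\le\tau\le s}F(\tau),
 &F(\tau)&=1+g(\tau^2)-g(\tau^2+2\delta\tau+2\delta),\\
 \RMQC&=\min_{s\le u\le1}h(u),
 &h(u)&=g(u^2)-g\bigl(u(u-s)\bigr).
\end{align*}
The exponent \(\RtwoMQC\) is the infimum of
\begin{equation}\label{eq:Psi}
 \Psi=1+g(u^2)-g(v^2)-g(\min\{1,\lambda\}),\qquad
 \lambda=\frac{(u^2-v^2)^2+2\delta u^2(1+u)}{u^2(1-v^2)+v^2(u+v^2)},
\end{equation}
over \(0\le v\le u\le1\) with \(v^2(u^2-v^2)<2\delta u^2(1-v^2)\).

\paragraph{The whole-cube and constant-weight exponents.}
The exponent \(\kappa_H\) is the infimum of \(H_2(a)-H_2(b)\) over
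\(0\le b<a\le1/2\) with \(2(a-b)(1-a-b)>s\sqrt{a(1-a)}\).  For \(\kap{CW}\),
take parameters \(\alpha,\beta,\gamma,w\), write
\[
 m=1-2\alpha,\quad e=1-2w,\quad\zeta=1-2\beta-2\gamma,\quad
 \xi=1-2\alpha+2\beta-2\gamma,
\]
and require
\begin{equation}\label{eq:CWrange}
 \frac\delta2<\alpha<\frac12,\quad 0\le\beta<\frac\alpha2,\quad
 0\le\gamma<\frac{1-\alpha}2,\quad \max\{m,|\xi|\}<e<\zeta.
\end{equation}
Put
\begin{align}
 \Gamma_{\CW}&=m^2+\frac{(\zeta\xi-me^2)^2}{e^2(1-e^2)}
   +\frac{(e^2-\xi^2)(\zeta^2-e^2)}{e^2\sqrt{1-e^2}},\label{eq:GammaCW}\\
 \Phi_{\CW}&=1-H_2(\alpha)+H_2(w)-\alpha H_2\Bigl(\frac\beta\alpha\Bigr)
   -(1-\alpha)H_2\Bigl(\frac\gamma{1-\alpha}\Bigr).\notag
\end{align}
Then \(\kap{CW}\) is the infimum of \(\Phi_{\CW}\) subject to
\eqref{eq:CWrange} and \(\Gamma_{\CW}>s\).  In the notation of
\cite{GJL26}, \(\Gamma_{\CW}=m^2+(1-m^2)\Lambda\), so this is their
constraint \(\Lambda>1-\delta/(2\alpha(1-\alpha))\).

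\paragraph{The honeycomb exponent and its two branches.}
For \(0<x\le1/2\), \(0\le\eta,\rho<1/2\), and \(0\le z\le1/2\), put
\[
 A=(1-x)(1-2\eta),\quad B=x(1-2\rho),\quad E=1-2z,\quad
 P=\frac{E^2-(A-B)^2}{4AB}.
\]
The domain \(\mathcal D_{\HC}\) is given by \(|A-B|\le E\le A+B\), that is,
by \(0\le P\le1\).  Write \(\eta=\sin^2\varphi\) and \(\rho=\sin^2\psi\) with
\(0\le\varphi,\psi<\pi/4\), and set
\begin{align*}
 \Gamma_{\HC}&=2\sqrt{x(1-x)}\,
   \bigl[P\cos(\varphi-\psi)+(1-P)\sin(\varphi+\psi)\bigr],\\
 \Phi_{\HC}&=H_2(x)+(1-x)H_2(\eta)+xH_2(\rho)-H_2(z).
\end{align*}
Then \(\kap{HC}\) is the infimum of \(\Phi_{\HC}\) over the points of
\(\mathcal D_{\HC}\) with \(\Gamma_{\HC}>s\).

Since \(\cos(\varphi-\psi)-\sin(\varphi+\psi)
=(\cos\varphi-\sin\varphi)(\cos\psi-\sin\psi)>0\), the function
\(\Gamma_{\HC}\) is strictly increasing in \(P\).  It equals \(s\) at
\begin{equation}\label{eq:Pstar}
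 P_*=\frac{s/\bigl(2\sqrt{x(1-x)}\bigr)-\sin(\varphi+\psi)}
          {\cos(\varphi-\psi)-\sin(\varphi+\psi)}.
\end{equation}
Call \((x,\varphi,\psi)\) \emph{admissible} if \(0<P_*<1\).  In that case
\(E_*^2=(A-B)^2+4ABP_*\) lies in \((0,1)\), and the objective at \(P=P_*\) is
\begin{equation}\label{eq:Phistar}
 \Phi_*=H_2(x)+(1-x)g(\sin^22\varphi)+xg(\sin^22\psi)-g(1-E_*^2).
\end{equation}
The exponent \(\kap{face}\) is the infimum of \(\Phi_*\) over admissible
triples with \(\varphi=0\).  The exponent \(\kap{bal}\) is its infimum over
admissible triples of the form \((x,xt,(1-x)t)\) with \(t>0\).  Finally, let
\begin{align*}
 \kap{best}&=\min\{\kap{CW},\kap{HC}\},&
 \kap{explicit}&=\min\{\kap{CW},\kap{face},\kap{bal}\},\\
 \kap{bin}&=\min\{\kap{CW},\kappa_H\},&
 \kap{pair}&=\min\{\kap{CW},\kap{bal}\}.
\end{align*}

\begin{theorem}[The First Honeycomb Bound {\cite[Theorem~1.2]{GJL26}}]
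\label{thm:main}
At every \(\delta\in(0,1/2)\),
\begin{gather*}
 R_2\le\kap{HC},\qquad
 \kap{HC}\le\kap{face}<\kappa_H,\qquad
 \kap{HC}\le\kap{bal}<\kappa_H,\qquad \kap{bal}\le M_2,\\
 R_2\le\kap{best}\le\kap{explicit}\le\kap{bin}\le\RtwoMQC<M_2\le M_1,\\
 \kap{explicit}\le\kap{pair}<\RtwoMQC,\qquad \kappa_H=\RMQC.
\end{gather*}
\end{theorem}

\subsection{Historical context and related work}

\paragraph{Representation-theoretic proofs.}
The first proof in \cite{GJL26} builds a weighted graph of two-row
representations, evaluates its weights by Wigner \(6j\) symbols, and takes a
F{\o}lner limit.  It quotes \(R_2\le\kap{CW}\) from \cite{OAI26} and
\(\RtwoMQC<M_2\) from \cite{AG26}.  Barg \cite{Bar26} gave an exposition of
the whole-cube bound \(\kappa_H\).  Salmon \cite{Sal26a} proved
\eqref{eq:criterion} in a stronger form, with the exponent of Delsarte's
program in place of \(R_2\), and later determined that exponent
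\cite{Sal26b}.  He starts from the square root of \((K\oplus L)^{\otimes n}\),
which in the Fourier basis is our \(T\) for the whole cube.  He then truncates
it using Schur--Weyl duality and the Keyl--Werner theorem.  We restrict to the
code \emph{before} taking the square root, and no truncation is needed.

\paragraph{Channel proofs.}
The closest argument to ours is that of Alrabiah and Guruswami \cite{AG26},
which gives \(\kap{HC}\) through \cite[Section~8]{GJL26}.  They decode with
the pretty good measurement \cite{HW94}.  Three lemmas bound the error in each
coordinate: coarse-graining, data processing, and a reduction to the uniform
prior.  The minimum distance then gives a constant probability of success, and
the quantum strong converse \cite{ON99,Win99} bounds the rate.  Akhiiarov,
Boyvalenkov, Cherkashin, and Raigorodskii \cite{ABCR26} extend this scheme to
constant-composition codes and show that it contains the bounds of
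\cite{OAI26}.  They describe the single-letter optimization by square roots of
Gram matrices, but their coding theorem still uses the measurement lemmas and
the strong converse.

Our outline comes from \cite{AG26}.  Indeed, \eqref{eq:Tblocks} is the Gram
matrix of the channel outputs, and \(\norm{T_{xy}}_2^2\) is the probability
that \(x\) is sent and \(y\) is decoded.  The new point is that the character
expansion of this matrix does the work of all four tools.  It replaces the
three lemmas by one use of Lemma~\ref{lem:WY}, and the strong converse by one
use of H\"older's inequality.

\paragraph{Other borrowed ideas.}
Multiplication by a coordinate shifts characters, as in the Fourier proofs of
the first MRRW bound \cite{FT05,NS09}.  Lemma~\ref{lem:WY} is the concavity
theorem of Wigner, Yanase, and Lieb at exponent \(1/2\) \cite{WY63,Lie73}; our
proof of it is a version of the geometric-mean argument of \cite{PW75,And79}.
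Proving converses with exponents near one goes back to Arimoto \cite{Ari73};
see also \cite{ON99}.  Proposition~\ref{prop:HC} is from
\cite[Proposition~8.4]{GJL26}.  The pair in Proposition~\ref{prop:CW} is a form
of the masking of \cite{AG26}, built from the states of
\cite[Proposition~8.1]{GJL26}.  The comparisons keep the perturbations and the
case division of \cite[Section~5 and Appendix~D]{GJL26} and the mixing idea
of \cite{AG26}; we only shorten the calculations.

\subsection{Proof overview}

\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The weights \(\norm{T_{xy}}_2^2\) form a probability distribution on
\(\cC\times\cC\).  Under it, each coordinate has correlation at least
\(\Gamma(K,L)\).  Distinct codewords have average correlation at most \(s\),
so the diagonal has constant probability.
\item H\"older's inequality bounds the same probability by a negative power of
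\(|\cC|\) times an explicit exponential.  This proves \eqref{eq:criterion}.
\item Two substitutions in \eqref{eq:criterion} give \(\kap{HC}\) and
\(\kap{CW}\).
\item The remaining assertions compare explicit functions.  Each strict
inequality comes from perturbing a minimizer.
\end{enumerate}

\paragraph{Scope.}
No result cited above is assumed in the proofs.  We obtain no new asymptotic
exponent and no Delsarte certificate.  The finite hierarchies of \cite{GJL26}
are not part of Theorem~\ref{thm:main} and are not treated.

\paragraph{Organization.}
Section~\ref{sec:root} proves \eqref{eq:criterion}, and
Section~\ref{sec:formulas} makes the substitutions.  Section~\ref{sec:strict}
and Appendix~\ref{app:2mqc} contain the comparisons.

\section{A finite square-root theorem}\label{sec:root}

We write \(\ip YZ=\tr(Y^*Z)\) and \(\norm Z=\ip ZZ^{1/2}\).  For
\(Z\succeq0\), let \(\norm Z_p=(\tr Z^p)^{1/p}\).

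\subsection{Trace inequalities}

The two lemmas below are classical.  We include their proofs.

\begin{lemma}\label{lem:WY}
Let \(U_j,V_j\succeq0\) be finitely many matrices of one size, and put
\(U=(\sum_jU_j^2)^{1/2}\) and \(V=(\sum_jV_j^2)^{1/2}\).  Then
\(\sum_j\tr(U_jV_j)\le\tr(UV)\).
\end{lemma}

\begin{proof}
By appending the pair \((\eps\Id,\eps\Id)\) and letting \(\eps\to0\), we may
assume that \(U,V\) are invertible.  The maps \(Z\mapsto\sum_jU_jZV_j\) and
\(Z\mapsto UZV\) are self-adjoint, and the second is positive definite.  Let
\(\lambda\) be the maximum of the Rayleigh quotient
\(\ip Z{\sum_jU_jZV_j}/\ip Z{UZV}\).  A maximizer \(Z\ne0\) satisfies
\(\lambda UZV=\sum_jU_jZV_j\).  Pair this equation with \(Y=U^{-1}ZV\) and
apply Cauchy--Schwarz:
\[
 \lambda\norm{ZV}^2=\sum_j\ip{U_jY}{ZV_j}
 \le\Bigl(\sum_j\norm{U_jY}^2\Bigr)^{1/2}
    \Bigl(\sum_j\norm{ZV_j}^2\Bigr)^{1/2}
 =\norm{UY}\,\norm{ZV}=\norm{ZV}^2.
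\]
Hence \(\lambda\le1\).  The quotient at the identity matrix gives the claim.
\end{proof}

\begin{lemma}\label{lem:standard}
For positive semidefinite matrices:
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item \(\tr(YZ)\le\norm Y_p\norm Z_q\) if \(p,q>1\) and \(1/p+1/q=1\);
\item \(\tr(\sum_jZ_j)^r\le\sum_j\tr Z_j^r\) if \(0<r<1\);
\item \(\tr Y^r\le\tr Z^r\) if \(Y\preceq Z\) and \(r>0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In terms of orthonormal eigenbases \((u_i)\), \((v_j)\) and eigenvalues
\((y_i)\), \((z_j)\), the trace is \(\sum_{i,j}y_iz_j|\ip{u_i}{v_j}|^2\).  The
weights \(|\ip{u_i}{v_j}|^2\) have row and column sums one, so the scalar
H\"older inequality applies.

(b) Collect the eigenvectors of all the \(Z_j\), each scaled by the square
root of its eigenvalue, as the columns of a matrix \(W\).  Then
\(\sum_jZ_j=WW^*\), and the diagonal of \(W^*W\) lists the eigenvalues of the
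\(Z_j\).  Jensen's inequality gives \(((W^*W)^r)_{kk}\le((W^*W)_{kk})^r\).
Sum over \(k\) and use \(\tr(WW^*)^r=\tr(W^*W)^r\).

(c) By the min--max principle, the ordered eigenvalues of \(Y\) are at most
those of \(Z\).
\end{proof}

\subsection{The square root on a code}

For \(Z\succeq0\) of trace one and \(|\eps|<1\), put
\(f_Z(\eps)=(1+\eps)\log_2\tr Z^{1/(1+\eps)}\).  This function is smooth, with
\(f_Z(0)=0\) and \(f_Z'(0)=\Ent(Z)\).

\begin{theorem}[Square-Root Bound]\label{thm:root}
Let \(K,L\succeq0\) satisfy \(\tr(K+L)=1\) and \(\Gamma=\Gamma(K,L)>s\).  If
\(\cC\subseteq\{\pm1\}^n\) is nonempty with minimum distance at least
\(\delta n\), then for every \(0<\eps<1\),
\begin{equation}\label{eq:finite}
 \eps\log_2|\cC|\le n\bigl(f_{K\oplus L}(\eps)+f_{K+L}(-\eps)\bigr)
 +2\log_2\frac{1-s}{\Gamma-s}.
\end{equation}
Consequently \(R_2\le\Phi(K,L)\).
\end{theorem}

\begin{proof}
Put \(N=|\cC|\) and \(G=K+L\).  For \(J\subseteq[n]\), let
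\(\chi_J\in\R^{\cC}\) have entries \(\prod_{i\in J}x_i\), and let
\(\Pi_J=\chi_J\chi_J^*/N\) be the rank-one projection onto it.  Let \(Q_J\) be
the \(n\)-fold tensor product whose \(i\)th factor is \(L^{1/2}\) for
\(i\in J\) and \(K^{1/2}\) otherwise.  Define \(T\succeq0\) by
\begin{equation}\label{eq:Tsum}
 T^2=\sum_{J\subseteq[n]}(\Pi_J\otimes Q_J)^2
    =\sum_{J\subseteq[n]}\Pi_J\otimes Q_J^2,
\end{equation}
and view it as a block matrix \((T_{xy})_{x,y\in\cC}\).  The diagonal entries
of \(\Pi_J\) all equal \(1/N\), so
\begin{equation}\label{eq:rows}
 \sum_yT_{xy}T_{xy}^*=(T^2)_{xx}=\frac{G^{\otimes n}}N,
 \qquad\sum_{x,y}\norm{T_{xy}}^2=1.
\end{equation}
We estimate \(\mu=\sum_x\norm{T_{xx}}^2\) from both sides.

\smallskip
\noindent\emph{Step 1: the diagonal is heavy.}
Let \(X_i=\diag(x_i)_{x\in\cC}\otimes\Id\).  Multiplication by \(x_i\)
exchanges \(\chi_J\) and \(\chi_{J\triangle\{i\}}\).  Therefore
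\[
 (X_iTX_i)^2=X_iT^2X_i=\sum_J(\Pi_J\otimes Q_{J\triangle\{i\}})^2.
\]
Since \(X_iTX_i\succeq0\), Lemma~\ref{lem:WY} gives
\[
 \sum_{x,y}x_iy_i\norm{T_{xy}}^2=\tr(TX_iTX_i)
 \ge\sum_J\tr(Q_JQ_{J\triangle\{i\}})
 =2\tr(K^{1/2}L^{1/2})\,(\tr G)^{n-1}=\Gamma.
\]
Average over \(i\).  For distinct codewords,
\(n^{-1}\sum_ix_iy_i\le s\).  Thus \(\Gamma\le\mu+s(1-\mu)\), or
\begin{equation}\label{eq:heavy}
 \mu\ge\frac{\Gamma-s}{1-s}.
\end{equation}

\smallskip
\noindent\emph{Step 2: a heavy diagonal forces a small code.}
Let \(\Delta=\bigoplus_xT_{xx}\succeq0\), and take the conjugate exponents
\(p=2/(1+\eps)\) and \(q=2/(1-\eps)\).  Since \(p/2<1\),
Lemma~\ref{lem:standard}(b) applies to \eqref{eq:Tsum} and gives
\[
 \tr T^p\le\sum_J\tr Q_J^p=\bigl(\tr K^{p/2}+\tr L^{p/2}\bigr)^n.
\]
By \eqref{eq:rows}, \(T_{xx}^2\preceq G^{\otimes n}/N\).  Hence
Lemma~\ref{lem:standard}(c) gives
\[
 \tr\Delta^q\le N^{1-q/2}\bigl(\tr G^{q/2}\bigr)^n.
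\]
Finally \(\mu=\tr(T\Delta)\), so Lemma~\ref{lem:standard}(a) gives
\[
 \mu^2\le\norm T_p^2\norm\Delta_q^2
 \le N^{-\eps}\,2^{\,n(f_{K\oplus L}(\eps)+f_G(-\eps))}.
\]
With \eqref{eq:heavy}, this is \eqref{eq:finite}.  Divide \eqref{eq:finite}
by \(\eps n\), let \(n\to\infty\), and then let \(\eps\to0\).  The result is
\(R_2\le\Ent(K\oplus L)-\Ent(G)=\Phi(K,L)\).
\end{proof}

\section{The honeycomb and constant-weight formulas}\label{sec:formulas}

Both exponents come from a triangle in the plane.  For
\(\mathbf a=(a_1,a_2)\in\R^2\), let
\(\sigma(\mathbf a)=\bigl(\begin{smallmatrix}a_1&a_2\\a_2&-a_1
\end{smallmatrix}\bigr)\).  Its eigenvalues are \(\pm|\mathbf a|\), and
\(\tr\sigma(\mathbf a)\sigma(\mathbf b)=2\,\mathbf a\cdot\mathbf b\).  At a
point of \(\mathcal D_{\HC}\), the triangle inequalities let us choose
\(\mathbf a,\mathbf b\) with \(|\mathbf a|=A\), \(|\mathbf b|=B\), and
\(\mathbf a+\mathbf b=(E,0)\).  Put
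\begin{equation}\label{eq:KL}
 K=\tfrac12\bigl((1-x)\Id+\sigma(\mathbf a)\bigr),\qquad
 L=\tfrac12\bigl(x\Id+\sigma(\mathbf b)\bigr).
\end{equation}

\begin{proposition}\label{prop:HC}
The pair \eqref{eq:KL} has \(\Gamma(K,L)=\Gamma_{\HC}\) and
\(\Phi(K,L)=\Phi_{\HC}\).  Hence \(R_2\le\kap{HC}\).
\end{proposition}

\begin{proof}
The spectra of \(K\), \(L\), and \(K+L\) are \((1-x)(1-\eta,\eta)\),
\(x(1-\rho,\rho)\), and \((1-z,z)\).  This gives positivity, the
normalization, and the value of \(\Phi\).  The eigenprojections of \(K\) and
\(L\) are \((\Id\pm\sigma(\mathbf a)/A)/2\) and
\((\Id\pm\sigma(\mathbf b)/B)/2\).  The product of two with equal signs has
trace \((1+\mathbf a\cdot\mathbf b/(AB))/2=P\).  With opposite signs the trace
is \(1-P\).  Expanding both square roots in these projections gives
\[
 \frac{\tr(K^{1/2}L^{1/2})}{\sqrt{x(1-x)}}
 =P(\cos\varphi\cos\psi+\sin\varphi\sin\psi)
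 +(1-P)(\cos\varphi\sin\psi+\sin\varphi\cos\psi).
\]
Thus \(\Gamma(K,L)=\Gamma_{\HC}\), and Theorem~\ref{thm:root} applies.
\end{proof}

\begin{proposition}\label{prop:CW}
For all parameters in \eqref{eq:CWrange}, there are \(4\times4\) matrices
\(K',L'\succeq0\) of total trace one with \(\Gamma(K',L')=\Gamma_{\CW}\) and
\(\Phi(K',L')=\Phi_{\CW}\).  Hence \(R_2\le\kap{CW}\).
\end{proposition}

\begin{proof}
Take \((x,\eta,\rho,z)=(\alpha,\gamma/(1-\alpha),\beta/\alpha,w)\).  Then
\(A+B=\zeta\), \(A-B=\xi\), and \(E=e\).  So this point lies in
\(\mathcal D_{\HC}\), and \(\Phi_{\CW}=1-\Phi_{\HC}\).  With \(K,L\) as in
\eqref{eq:KL}, set
\[
 Y_\pm=\begin{pmatrix}K^{1/2}\\ \pm L^{1/2}\end{pmatrix},\qquad
 K'=\tfrac12Y_+Y_+^*,\qquad L'=\tfrac12Y_-Y_-^*.
\]
We have \(K'+L'=K\oplus L\) and \(Y_\pm^*Y_\pm=G\), where
\(G=K+L=\frac12\diag(1+e,1-e)\).  Thus \(K'\) and \(L'\) have the nonzero
eigenvalues of \(G/2\), and
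\[
 \Phi(K',L')=1+\Ent(G)-\Ent(K)-\Ent(L)=1-\Phi_{\HC}=\Phi_{\CW}.
\]
Since \(e<1\), the matrix \(G\) is invertible, and
\((Y_\pm Y_\pm^*)^{1/2}=Y_\pm G^{-1/2}Y_\pm^*\).  Write
\(\mathbf a-\mathbf b=(c,d)\) and
\(W=Y_+^*Y_-=K-L=\frac12(m\Id+\sigma(c,d))\).  Then
\begin{align*}
 \Gamma(K',L')=\tr(G^{-1/2}WG^{-1/2}W)
 &=\frac{(m+c)^2}{2(1+e)}+\frac{(m-c)^2}{2(1-e)}+\frac{d^2}{\sqrt{1-e^2}}\\
 &=m^2+\frac{(c-me)^2}{1-e^2}+\frac{d^2}{\sqrt{1-e^2}}.
\end{align*}
Now \(ce=A^2-B^2=\zeta\xi\), and the parallelogram law gives
\(c^2+d^2+e^2=\zeta^2+\xi^2\).  Hence \(c=\zeta\xi/e\) and
\(d^2=(e^2-\xi^2)(\zeta^2-e^2)/e^2\).  This is \eqref{eq:GammaCW}, and
Theorem~\ref{thm:root} applies.
\end{proof}

\section{Strict improvement and the combined exponent}\label{sec:strict}

Codes play no further role.  We use three properties of \(g\).  With
\(r=\sqrt{1-q}\), differentiation gives
\[
 2\ln2\cdot g'(q)=\frac{\artanh r}r,\qquad
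 2\ln2\cdot qg'(q)=1-\sum_{j\ge1}\frac{2r^{2j}}{4j^2-1}.
\]
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item On \((0,1]\), the derivative \(g'\) is continuous and positive.
\item As \(q\downarrow0\), \(g(q)\sim\frac q4\log_2\frac1q\).  Thus
\(g(q)/q\to\infty\) and \(g(q)=o(\sqrt q)\).
\item For \(0\le\theta\le1\), the function \(g(q)-g(\theta q)\) is
nondecreasing in \(q\), because \(qg'(q)\) is increasing.
\end{enumerate}

\subsection{The whole-cube minimizer and its perturbation}

\begin{lemma}\label{lem:MQC}
One has \(\kappa_H=\RMQC\), and every minimizer of \(h\) on \([s,1]\) exceeds
\(s\).
\end{lemma}

\begin{proof}
Substitute \(u^2=4a(1-a)\) and \(v^2=4b(1-b)\), so that \(0\le v<u\le1\).  The
objective of \(\kappa_H\) becomes \(g(u^2)-g(v^2)\), and its constraint becomes
\(v^2<u(u-s)\).  For fixed \(u\in(s,1]\), the infimum over \(v\) is \(h(u)\).
Continuity of \(h\) gives the equality.  By (G1) and (G2),
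\(h(s+\eps)-h(s)=O(\eps)-g(\eps(s+\eps))<0\) for small \(\eps>0\).
\end{proof}

\begin{proposition}\label{prop:branches}
One has \(\kap{HC}\le\kap{face}<\kappa_H\), \(\kap{HC}\le\kap{bal}<\kappa_H\),
and \(\kap{bal}\le M_2\le M_1\).
\end{proposition}

\begin{proof}
At an admissible triple, any \(P\) slightly above \(P_*\) gives a point of
\(\mathcal D_{\HC}\) with \(\Gamma_{\HC}>s\).  Letting \(P\downarrow P_*\)
shows that \(\kap{HC}\le\Phi_*\).  So \(\kap{HC}\) is at most both branches.

Next let \(u\in(s,1]\) minimize \(h\), and choose \(x\le1/2\) with
\(4x(1-x)=u^2\).  Take \((\varphi,\psi)=(ct,(1-c)t)\) with \(t>0\) small.  The
choice \(c=0\) is the face, and \(c=x\) is the balanced branch.  In both
cases \eqref{eq:Pstar} gives
\[
 1-P_*=\Bigl(1-\frac su\Bigr)(1+t)+O(t^2),
\]
so the triple is admissible.  Since \(A=1-x+O(t^2)\) and \(B=x+O(t^2)\),
\[
 1-E_*^2=u^2(1-P_*)+O(t^2)=q_0(1+t)+O(t^2),\qquad q_0=u(u-s)\in(0,1).
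\]
The two middle terms of \eqref{eq:Phistar} are \(o(t)\) by (G2).  Therefore
\(\Phi_*=h(u)-q_0g'(q_0)t+o(t)\), which is below \(h(u)=\kappa_H\) for small
\(t\).

Finally take the balanced triple \((1/2,t/2,t/2)\) with
\(\tau=\sin t\in(0,s)\).  Here \(P_*=(s-\tau)/(1-\tau)\in(0,1)\) and
\(A=B=\frac12\cos t\).  Hence
\(1-E_*^2=1-(1+\tau)(s-\tau)=\tau^2+2\delta\tau+2\delta\), and
\(\Phi_*=F(\tau)\).  By continuity, \(\kap{bal}\le M_2\le F(s)=M_1\).
\end{proof}

\subsection{Combining the branches}

The last ingredient is proved in Appendix~\ref{app:2mqc}.

\begin{proposition}\label{prop:2mqc}
One has \(\RtwoMQC<M_2\).  Moreover, \(\kappa_H\le\RtwoMQC\) or
\(\kap{CW}<\RtwoMQC\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:HC} and~\ref{prop:CW} give \(R_2\le\kap{HC}\) and
\(R_2\le\kap{best}\).  Proposition~\ref{prop:branches} gives the rest of the
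first line, as well as \(M_2\le M_1\) and
\(\kap{best}\le\kap{explicit}\le\min\{\kap{bin},\kap{pair}\}\).
Proposition~\ref{prop:2mqc} gives \(\RtwoMQC<M_2\).  Since
\(\kap{bal}<\kappa_H\), each of its two alternatives yields both
\(\kap{bin}\le\RtwoMQC\) and \(\kap{pair}<\RtwoMQC\).  The identity
\(\kappa_H=\RMQC\) is Lemma~\ref{lem:MQC}.
\end{proof}

\section*{Conclusion}

The honeycomb and constant-weight bounds both follow from two estimates on the
diagonal of one matrix square root.  The minimum distance is used once, in
\eqref{eq:heavy}, and entropy enters only as a derivative at \(\eps=0\).
Nothing in Theorem~\ref{thm:root} depends on the size of \(K\) and \(L\).  The
same page therefore proves the rate bound at every level of the Horn--channel
hierarchy of \cite{GJL26}.  Taking \(\eps=n^{-1/2}\) in \eqref{eq:finite} also
recovers the \(O(\sqrt n)\) error term of \cite{AG26} for these bounds.

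\appendix

\section{The comparison with 2MQC}\label{app:2mqc}

\begin{proof}[Proof of Proposition~\ref{prop:2mqc}]
\emph{Step 1: coordinates on a square.}
The constraint for \(\RtwoMQC\) forces \(u>0\).  Write \(v^2=\theta u^2\) with
\(0\le\theta\le1\).  The constraint becomes
\(\theta u^2(1-\theta+2\delta)<2\delta\), and \eqref{eq:Psi} becomes
\[
 \lambda=\frac{(1-\theta)^2u^2+2\delta(1+u)}D,\qquad
 \Psi=1+g(u^2)-g(\theta u^2)-g(\min\{1,\lambda\}),
\]
where
\[
 D=1+\theta u-\theta(1-\theta)u^2
  =(1+u)\bigl(1-(1-\theta)u\bigr)+(1-\theta)^2u^2.
\]
On \([0,1]^2\) we have \(1\le D\le1+u\).  So \(\lambda\) is smooth,
\(\lambda\ge2\delta\), and \(\Psi\) is continuous.  Let
\[
 \mathcal F=\{(u,\theta)\in[0,1]^2:\theta u^2(1-\theta+2\delta)\le2\delta\}.
\]
A small change of \(u\), downward if \(u>0\) and upward if \(u=0\), makes any
point of \(\mathcal F\) strictly feasible.  Hence
\(\RtwoMQC=\min_{\mathcal F}\Psi\).  The two expressions for \(D\) give
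\begin{align}
 (\lambda-1)D&=(1+u)\bigl((1-\theta)u-s\bigr),\label{eq:id1}\\
 (2\delta-\theta\lambda)D
 &=(1-\theta)\bigl(2\delta-\theta u^2(1-\theta+2\delta)\bigr)\ge0
 \quad\text{on }\mathcal F.\label{eq:id2}
\end{align}
Note also that \(\Psi(u,0)=F(u)\) for \(0\le u\le s\).

\smallskip
\noindent\emph{Step 2: the comparison with \(M_2\).}
By (G1) and (G2), \(F(\tau)=F(0)-2\delta g'(2\delta)\tau+o(\tau)\).  So \(F\)
has a minimizer \(\tau>0\).  For small \(\theta>0\), the point
\((\tau,\theta)\) lies in \(\mathcal F\).  Since \(g\) is Lipschitz on
\([2\delta,1]\), (G2) gives
\(\Psi(\tau,\theta)=M_2+O(\theta)-g(\theta\tau^2)<M_2\).  Therefore
\begin{equation}\label{eq:below}
 \RtwoMQC<M_2\le F(0)=1-g(2\delta).
\end{equation}
From now on, \((u,\theta)\) is a minimizer of \(\Psi\) on \(\mathcal F\).

\smallskip
\noindent\emph{Step 3: the case \(\lambda\ge1\).}
By \eqref{eq:id1}, \(u\ge s\) and \(\theta u^2\le u(u-s)\).  Hence
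\(\Psi=g(u^2)-g(\theta u^2)\ge h(u)\ge\kappa_H\).  This is the first
alternative.

\smallskip
\noindent\emph{Step 4: for \(\lambda<1\), the minimizer is interior.}
Each of the following cases contradicts \eqref{eq:below}.  If \(u=0\) or
\(\theta=1\), then \(\lambda=2\delta\) and \(\Psi=1-g(2\delta)\).  If
\(\theta=0\), then \(u<s\) by \eqref{eq:id1}, and \(\Psi=F(u)\ge M_2\).  If
\(\lambda\le u^2\), then (G3) and \eqref{eq:id2} give
\[
 g(u^2)-g(\theta u^2)\ge g(\lambda)-g(\theta\lambda)
 \ge g(\lambda)-g(2\delta),
\]
so \(\Psi\ge1-g(2\delta)\).  We conclude that \(0<\theta u^2<u^2<\lambda<1\).

\smallskip
\noindent\emph{Step 5: a constant-weight point with the same value.}
Put
\[
 m=\sqrt{1-\lambda},\qquad e=\sqrt{1-u^2},\qquad
 \zeta=\sqrt{1-\theta u^2},\qquad\xi=m\zeta.
\]
These are the coordinates of the parameters \(\alpha=(1-m)/2\),
\(w=(1-e)/2\), and \(\beta/\alpha=\gamma/(1-\alpha)=(1-\zeta)/2\).  We have
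\(0<\xi<m<e<\zeta<1\) and \(4\alpha>4\alpha(1-\alpha)=\lambda\ge2\delta\).
So every inequality in \eqref{eq:CWrange} is strict, and
\[
 \Phi_{\CW}=1-g(\lambda)+g(u^2)-g(\theta u^2)=\RtwoMQC.
\]
Substitute \(\zeta^2-e^2=(1-\theta)u^2\), \(\zeta\xi-me^2=m(\zeta^2-e^2)\),
and \(e^2-\xi^2=\lambda e^2-m^2(\zeta^2-e^2)\) into \eqref{eq:GammaCW}.  This
gives
\[
 \Gamma_{\CW}=m^2+\lambda(1-\theta)u+\frac{m^2(1-\theta)^2u^2}{1+u}
 =1-\frac{\lambda D-(1-\theta)^2u^2}{1+u}=s.
\]

\smallskip
\noindent\emph{Step 6: an improving direction.}
Vary \((\xi,e)\) with \(m\) and \(\zeta\) fixed, so that
\(\partial_\xi\beta=-\partial_\xi\gamma=1/4\).  At our point,
\begin{gather*}
 \partial_\xi\Phi_{\CW}
 =\tfrac14H_2'\Bigl(\frac\gamma{1-\alpha}\Bigr)
  -\tfrac14H_2'\Bigl(\frac\beta\alpha\Bigr)=0,\qquad
 \partial_e\Phi_{\CW}=-\tfrac12H_2'(w)<0,\\
 \partial_\xi\Gamma_{\CW}
 =\frac{2m\zeta(\zeta^2-e^2)}{e^2}\Bigl(\frac1{u^2}-\frac1u\Bigr)>0.
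\end{gather*}
Fix \(c>0\) so small that
\(\partial_\xi\Gamma_{\CW}+c\,\partial_e\Gamma_{\CW}>0\).  A short step in the
direction \((1,c)\) preserves \eqref{eq:CWrange}, makes \(\Gamma_{\CW}>s\),
and strictly lowers \(\Phi_{\CW}\).  Hence \(\kap{CW}<\RtwoMQC\), which is the
second alternative.
\end{proof}

\end{document}
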